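\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Observation}

\def\om{\omega}
\def\si{\sigma}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\KK{\mathbb{K}}
\def\abar{\bar{a}}
\def\bbar{\bar{b}}
\def\cbar{\bar{c}}
\def\xbar{\bar{x}}
\def\ybar{\bar{y}}
\def\upto{\mathop{\upharpoonright}}

\title{Morley's decidability problem and omitting types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We build a decidable theory with a decidable saturated model, and a computable set of types that is omitted by exactly four of its countable models, one of which has no arithmetical copy.
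Thus the questions of Morley and of Ash and Millar have negative answers for classes defined by omitting types.
We prove that four is optimal, and we determine which arithmetical degrees occur.
\end{abstract}

\maketitle

\section{Introduction}

Morley's problem is among the oldest open questions in computable model theory.
It asks whether a complete theory with finitely many countable models, all of whose types are computable, must have only decidable countable models \cite{Mor76}.
Some hypothesis on the types is necessary.
Millar \cite{Mil83} found decidable theories with finitely many countable models in which the models reach arbitrarily high hyperarithmetic degrees, and Reed \cite{Ree91} brought the number of models down to five.
In those examples the complexity is already present in a single type.
Ash and Millar \cite{AM83} considered the weaker question of whether arithmetical types force arithmetical models.
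They proved that they do when the number of models stays finite after naming any finite tuple.
For background we refer to Harizanov's survey \cite{Har98}.

These questions test how much is needed to build a computable structure.
Ash's metatheorem \cite{Ash86,AK00}, and its stage-by-stage form due to Montalb\'an \cite{Mon14}, are typically applied with two ingredients: effective control of the types, and an approximation to the structure that one is trying to copy.
Morley is asking whether the second ingredient comes for free when there are only finitely many structures to choose from.

In this paper we answer both questions for classes defined by omitting types.
Given a complete theory $T$ and a set $\Gamma$ of types, consider the countable models of $T$ that omit every type in $\Gamma$.
This class is still closed under elementary submodels and under unions of countable elementary chains.
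So along with any complicated model it contains the prime models over all of its tuples, and the limits of all the chains that can be formed from them.
The difficulty is to keep the total finite.
Our main result, Theorem \ref{thm: main}, gives a decidable theory $T$ whose types are all uniformly computable, and a computable set $\Gamma$ of complete types, such that exactly four countable models of $T$ omit $\Gamma$.
Three of them are decidable.
The fourth has an $X$-computable copy if and only if $X'$ computes a prescribed $\Pi^0_2$ singleton, for instance $0^{(\om)}$.
It realizes the same types as one of the decidable models.

This example is optimal in two ways.
First, if the types of $T$ are uniformly computable and at most three countable models omit $\Gamma$, then all of them are decidable (Theorem \ref{thm: three}).
Second, no other arithmetical degrees can occur: if a computable infinitary sentence of finite rank has finitely many countable models, then each of them has a copy of least arithmetical degree, and that degree contains a $\Pi^0_2$ singleton (Theorem \ref{thm: degree} and Corollary \ref{cor: degree}).
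The proof uses the recent theorem of Gonzalez, Rossegger and Turetsky \cite{GRT26} that such models have finite Scott rank.

The same example bears on a question of Pillay and Tanovi\'c \cite[Question 7]{PT25}, who asked whether theories with finitely many countable models satisfy Martin's model-theoretic conjecture.
The infinitary analogue known as the $\om$-Vaught conjecture does hold for sentences with finitely many models \cite{GRT26}.
We show that the conclusion of Martin's conjecture itself fails in our four-model class (Theorem \ref{thm: martin}).

We do not settle any of these three questions in its original form, where $\Gamma$ is empty.
Our theory $T$ has infinitely many countable models that realize types in $\Gamma$.
What the example shows is that a positive answer cannot be obtained by counting only the models whose types are realized in the model to be computed.

The closest earlier result we know is Millar's decidable theory with a decidable saturated model, an undecidable homogeneous model, and countably infinitely many countable models \cite{Mil86}.
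The use of a computable tree with a unique path comes from \cite{Mil83,Ree91}.
Our structures are built over a directed forest with monotone heights, which is essentially Sudoplatov's example of non-symmetric semi-isolation \cite{Sud90}.
The new ingredient is a family of objects, called threads, each of which tries to follow the tree as it climbs the forest.
Every finite attempt is present at every node, so finitely generated models cannot tell good attempts from bad ones.
Two threads can only travel together for a bounded distance, so at most one attempt succeeds in the limit.

\section{The theory}\label{se: theory}

Fix a nonempty computable tree $S\subseteq(\om\smallsetminus\{0\})^{<\om}$.
For now $S$ may have any number of infinite paths.
In this section we define a theory $T$ from $S$ and list its basic properties.
Their proofs are routine, and we postpone them to Section \ref{se: bf}.

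\subsection{Legal words}

Let $\Omega=\om\cup\{\infty\}$.
A finite word $\si$ over $\Omega$ is {\em legal} if $\si=\tau^\frown 0^j$ for some $j\geq 0$ and some word $\tau$ with no zeros such that
\begin{quote}
every initial segment of $\tau$ whose entries are all less than $|\tau|$ belongs to $S$.
\end{quote}
Thus membership in $S$ is checked with a delay.
The following properties are immediate.
\begin{enumerate}
\item[(W1)] The words in $S$ are legal. Legality is preserved by taking initial segments and by appending $0$.
\item[(W2)] Legality of a word $\si$ of length $n$ depends only on the numbers $\min(\si(i),n)$, and can be computed from them.
\item[(W3)] An infinite sequence of positive integers has only legal initial segments if and only if it is a path through $S$.
\end{enumerate}

\subsection{Forests}

We work with directed graphs that have no cycles, even when the directions are ignored.
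If $u\to v$ is an edge, we call $u$ a {\em predecessor} of $v$, and $v$ a {\em successor} of $u$.
We write $u\leq v$ if there is a directed path from $u$ to $v$, and $d(u,v)$ for the undirected distance.
Paths and components are undirected unless we say otherwise.

\begin{definition}
A {\em forest} is such a graph whose vertices are divided into {\em nodes} and {\em threads}.
Each thread belongs to exactly one edge, which goes from the thread to a node called its {\em base}.
A forest comes with the following labels, all of them in $\Omega$:
\begin{itemize}
\item a {\em height} $h(s)$ for each node $s$;
\item a label $\lambda(x,t)$ for each thread $x$ and each node $t\geq x$;
\item a label $\mu(x,y)=\mu(y,x)$ for any two distinct threads in the same component.
\end{itemize}
The labels must satisfy three conditions.
\begin{enumerate}
\item[(F1)] If $s\to t$ are nodes, then $h(s)\geq h(t)$.
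\item[(F2)] If $x$ is a thread and $x\to t_1\to\cdots\to t_n$, then the word $\lambda(x,t_1)\cdots\lambda(x,t_n)$ is legal.
\item[(F3)] If $x\neq y$, and $\lambda(x,t)$ and $\lambda(y,t)$ are both defined and nonzero, then $d(x,t)\leq\mu(x,y)$.
\end{enumerate}
\end{definition}

We read $\lambda(x,t)=0$ as saying that $x$ has given up before reaching $t$.
Condition (F3) says that $x$ and $y$ cannot both persist for more than $\mu(x,y)$ steps.

We view forests as structures in the following computable relational language.
There is a unary symbol for the threads.
For each finite sequence of directions there is a binary symbol saying that $u$ and $v$ are joined by a path without repetitions that has those directions.
For each $k$ there is a symbol for $h(s)\geq k$.
For all $n$ and $k$ there are symbols for ``$d(x,t)=n$ and $\lambda(x,t)\geq k$'' and for ``$d(x,y)=n$ and $\mu(x,y)\geq k$.''
A label is $\infty$ when it is at least $k$ for every $k$.
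By (W2), the forests are the models of a computable set of $\forall\exists$ sentences.

A subset of a forest is {\em closed} if it contains the base of each of its threads, and the path between any two of its elements that lie in the same component.
A closed subset is itself a forest.
Every finite set has a finite closure.
A {\em patch} is a finite nonempty connected forest, and a patch of $\D$ is a closed subset of $\D$ that is a patch.

A {\em one-point extension} of a patch $A$ is a patch $A\cup\{b\}$ that has $A$ as a closed subset.
The new vertex $b$ is adjacent to exactly one element $s$ of $A$, and $s$ is a node.
So $b$ is a predecessor node of $s$, a successor of $s$, or a thread with base $s$.
The labels that involve $b$ are the {\em new labels}.

\begin{lemma}\label{le: default}
Let $A$ be a patch of a finite forest $\D$, and let $A\cup\{b\}$ be a one-point extension with $b\notin\D$.
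Then we can effectively make $\D\cup\{b\}$ into a forest, using only finite values for the labels that are still missing.
\end{lemma}
\begin{proof}
Set all the missing $\lambda$-labels to $0$.
If $b$ is a predecessor node, no label is missing.
If $b$ is a successor, then (F2) holds by (W1), and (F3) holds at $b$ because only threads in $A$ have nonzero labels there.
Suppose $b$ is a thread.
A directed path that starts at $b$ and leaves $A$ cannot return to $A$, so (F2) holds.
For each thread $y\notin A$ in the component of $A$, let $\mu(b,y)$ be larger than $d(b,t)$ and $d(y,t)$ for all $t\in A$.
This gives (F3), since $b$ has nonzero labels only on $A$.
\end{proof}

\subsection{The axioms}

\begin{definition}
A one-point extension $A\cup\{b\}$ is {\em tame} if all its new labels are finite, or if $b$ is a predecessor node of a node of height $\infty$.
A nonempty forest $\D$ is {\em rich} if every tame extension of every patch $A$ of $\D$ is realized, over $A$, by an element of $\D\smallsetminus A$.
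\end{definition}

Richness is a first-order property.
To see this, fix the graph of $A\cup\{b\}$ and finite values for the new labels.
Whether (F1)--(F3) hold in the extension then depends on finitely many atomic facts about $A$, by (W2).
So the realization of these extensions is expressed by a computable set of $\forall\exists$ sentences.
For the other tame extensions we add axioms saying that every node has infinitely many predecessor nodes.
These hold in every rich forest, since a predecessor can always be given the same height as its successor.
They are enough because a predecessor node of a node of height $\infty$ must have height $\infty$, and it has no other new labels.

Let $T$ be the theory of rich forests.
It has the following properties (Lemma \ref{le: T}).
\begin{enumerate}
\item[(T1)] $T$ is complete and decidable.
\item[(T2)] The complete types of $T$ correspond bijectively to the isomorphism types of pairs $(A,\abar)$, where $A$ is a finite forest that is the closure of $\abar$. The type is computable uniformly in $(A,\abar)$.
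\item[(T3)] Every connected $X$-computable model of $T$ is $X$-decidable.
\end{enumerate}
A complete decidable theory has a decidable countable saturated model if and only if there is a uniformly computable list of all its types \cite{Mor76,Mil78}.
So, by (T2), $T$ has a decidable saturated model.

\section{The models}\label{se: models}

For a forest $\D$, let $I=I(\D)$ be the set of nodes of height $\infty$.
By (F1), a node below a member of $I$ is in $I$.

\begin{definition}
A forest is {\em good} if it is connected, all its $\lambda$-labels and $\mu$-labels are finite, and any two elements of $I$ have a common upper bound in $I$.
We allow $I$ to be empty.
Let $\Gamma$ be the set of complete types of $T$ whose finite forests are not good, and let $\KK$ be the class of countable models of $T$ that omit $\Gamma$.
\end{definition}

By (T2), $\Gamma$ is a uniformly computable set of types.

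\begin{obs}\label{obs: good}
$\KK$ is the class of countable good rich forests.
Indeed, suppose $s,s'\in I$ have a common upper bound $t\in I$.
The first common vertex of the directed paths from $s$ and from $s'$ to $t$ lies on the path between $s$ and $s'$.
So that path goes up and then down, and stays inside $I$.
It follows that a forest is good if and only if all its nonempty finite closed subsets are good.
It also follows that $\KK$ is axiomatized by a computable infinitary $\Pi_2$ sentence.
The condition on $I$ says, for each $m$, that a path between two nodes either has an end of finite height, or goes up and then down through nodes of height at least $m$.
\end{obs}

\subsection{Survivors}

Suppose that $\D\in\KK$ and that $I$ is nonempty and has no greatest element.
Then each $s\in I$ has a successor in $I$.
It has only one, because two successors with a common upper bound would create a cycle.
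Iterating, we get the {\em ray} of $s$,
\[
R(s)=\{s=s_0\to s_1\to s_2\to\cdots\}=\{t\in I: t\geq s\}.
\]
Any two rays have a common tail.

A thread $x$ is a {\em survivor} if its base $s$ is in $I$ and $\lambda(x,t)\neq0$ for all $t\in R(s)$.
Its {\em trace} is the sequence of these labels along $R(s)$.

\begin{lemma}\label{le: survivor}
There is at most one survivor, and its trace is a path through $S$.
\end{lemma}
\begin{proof}
Two survivors $x\neq y$ would both have nonzero labels on a common tail of their rays, so (F3) would give $\mu(x,y)=\infty$.
The second claim follows from (F2) and (W3), since the $\lambda$-labels are finite.
\end{proof}

\subsection{The classification}

Every $\D\in\KK$ is therefore of exactly one of the following kinds.
\begin{enumerate}
\item[(a)] $I$ is empty.
\item[(b)] $I$ has a greatest element.
\item[(c)] $I$ is nonempty with no greatest element, and there is no survivor.
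\item[(d$_f$)] $I$ is nonempty with no greatest element, and there is a survivor with trace $f$. Here $f$ is a path through $S$.
\end{enumerate}

\begin{theorem}\label{thm: class}
Two members of $\KK$ are isomorphic if and only if they are of the same kind.
\end{theorem}
\begin{proof}
The kind is clearly an isomorphism invariant.
For the converse, we choose in each $\D\in\KK$ a connected closed set $\Sigma$, the {\em spine}.
In case (a) it is a single node of height $0$, which exists by richness.
In case (b) it is the greatest element of $I$.
In case (c) it is any ray.
In case (d$_f$) it is the survivor together with the ray of its base.
Models of the same kind have isomorphic spines.
In every case, each element of $I$ is below some node in $\Sigma\cap I$.

Call $A\subseteq\D$ {\em admissible} if it is connected and closed, contains $\Sigma$, and $A\smallsetminus\Sigma$ is finite.
Let $\D$ and $\D'$ be of the same kind, and let $g\colon A\to A'$ be an isomorphism between admissible sets that maps spine onto spine.
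Let $b\in\D\smallsetminus A$ be adjacent to a node $s\in A$.
We show that $g$ extends to $b$.
Since both models are connected and countable, a back-and-forth argument then finishes the proof.

Suppose for a moment that $b\in I$.
There is a directed path from $b$ to a node in $\Sigma\cap I$, and its first step must go to $s$.
So $b\to s$ and $s\in I$.
If $b\notin I$, all the labels that involve $b$ are finite.
In either case, $b$ gives a tame extension of every patch $F$ with $s\in F\subseteq A$.
When $\Sigma$ is finite we take $F=A$ and use the richness of $\D'$.

Suppose that $\Sigma$ is infinite.
If $b$ is a thread and $s\in I$, then $b$ is not a survivor, because a survivor belongs to the spine.
In that case fix $t\in R(s)$ with $\lambda(b,t)=0$, and note that $R(s)\subseteq A$.
Now let $F=A\smallsetminus R(u)$, where $u$ is a node of the spine so high that $F$ is a patch containing $s$ and all the neighbors of $s$ in $A$, and such that $u>t$ if $t$ has been defined.
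All the threads of $A$ are in $F$.
By richness there is $b'\in\D'\smallsetminus g(F)$ realizing the extension of $g(F)$ that corresponds to $F\cup\{b\}$.
Since $b'$ is adjacent to $g(s)$, it is not in $A'$.

The only labels that remain to be compared are $\lambda(b,v)$ and $\lambda(b',g(v))$, where $b$ is a thread and $v\in R(u)$.
If $s\notin I$, then $v$ is not above $b$, by (F1), and neither label is defined.
If $s\in I$, then $v>t$ and $\lambda(b,t)=\lambda(b',g(t))=0$.
So both labels are $0$, by (F2).
\end{proof}

\begin{obs}
The members of $\KK$ that are not of kind (a) all realize the same types, namely those outside $\Gamma$.
The reason is that a good patch can be built by tame extensions starting from its greatest node of height $\infty$, or from any node if all its heights are finite.
\end{obs}

\section{The construction}\label{se: construction}

We now show that all the kinds occur, and we calculate how hard it is to build each of them.
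The only information that is approximated is which nodes have infinite height.
A wrong guess about $f$ is corrected by giving finite heights to the nodes that were built on that guess.

\begin{theorem}\label{thm: spectrum}
There are decidable models in $\KK$ of kinds {\rm(a)}, {\rm(b)} and {\rm(c)}.
For each path $f$ through $S$ there is a model $\N_f\in\KK$ of kind {\rm(d$_f$)}, and for every oracle $X$ the following are equivalent:
\begin{enumerate}
\item $\N_f$ has an $X$-decidable copy.
\item $\N_f$ has an $X$-computable copy.
\item $f\leq_T X'$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by (T3).
In an $X$-computable copy of $\N_f$, the set $I$ is $\Pi^0_1(X)$.
Starting from the survivor, $X'$ can thus follow the ray of its base and read off the trace.
So (2) implies (3).

All the models will be built in the same way, as limits of patches $D_0,D_1,\dots$ whose $\lambda$-labels and $\mu$-labels are finite.
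To go from $D_n$ to $D_{n+1}$ we first make a {\em spine move}, which depends on the kind, and then we attend to one requirement.
A spine move may add vertices.
It may also {\em lower} some infinite heights to a finite number, which is larger than $n$ and than all the finite heights in $D_n$.
No other label is ever changed.
Hence every label is eventually constant, and the limit $\D$ is a connected forest.
The statement $h(v)\geq k$ has its final truth value in any $D_n$ with $n\geq k$ and $v\in D_n$.
So $\D$ is computable from the sequence $(D_n)_{n\in\om}$.

There are two sorts of requirements, and each requirement is attended to infinitely often.
The first consists of a finite set $A$ of vertices and the description of a new vertex over $A$ with finite new labels.
If $A$ is at present a patch and the description gives a one-point extension of it, we add such a vertex using Lemma \ref{le: default}.
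The second consists of a node, and we add a predecessor node with the same present height.
These actions make $\D$ rich.
Indeed, a description that gives an extension in $\D$ also gives one at all large stages, and the finite labels of the vertex we add never change.

For kind (a), let $D_0$ be a node of height $0$, and make no spine moves.
For kind (b), let $D_0$ be a node of height $\infty$, and make no spine moves.
Here we use that the requirements create nodes of infinite height only as predecessors of such nodes.
For kind (c), start as for (b), and at each stage give the greatest node of infinite height a new successor of height $\infty$, at which every thread below it has label $0$.
These three constructions are computable, so the models are decidable by (T3).

Now assume that $f\leq_TX'$.
By the limit lemma, there is an $X$-computable sequence of words $\si_n\in S$, all starting with $f(0)$, such that each initial segment of $f$ is an initial segment of almost every $\si_n$.
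We fix a thread $x$ and maintain the following condition.
\begin{quote}
$D_n$ has a distinguished directed path $x\to t_1\to\cdots\to t_k$ along which the labels of $x$ spell $\si_n$, and the nodes of infinite height are exactly the nodes $\leq t_k$.
\end{quote}
Let $D_0$ consist of just such a path.
Attending to a requirement preserves the condition.

For the spine move, let $j\geq1$ be the length of the longest common initial segment of $\si_n$ and $\si_{n+1}$.
Lower, to a common large value, the heights of all the nodes of infinite height that are not $\leq t_j$.
This preserves (F1), because a successor of a lowered node is either lowered too or already has a smaller finite height.
Conditions (F2) and (F3) do not mention heights.
Then attach to $t_j$ a new directed path of nodes of height $\infty$, along which $x$ spells the rest of $\si_{n+1}$ and all the other threads below it have label $0$.
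This preserves (F1)--(F3).
The old nodes $t_{j+1},\dots,t_k$ keep their $\lambda$-labels, but they are no longer distinguished.

For each $i$, the node $t_i$ reaches a final value $t_i^*$, and the nodes below $t_i^*$ have height $\infty$ in $\D$.
Conversely, let $v$ have height $\infty$ in $\D$.
At some stage at which $v$ is present, let $i$ be least with $v\leq t_i$.
If this $t_i$ ever stopped being distinguished, $v$ would be lowered at that moment.
So $t_i=t_i^*$.
Therefore $I(\D)$ is the set of nodes below some $t_i^*$.
It follows that $\D$ is good and that $x$ is a survivor with trace $f$.
This proves that (3) implies (2), and taking $X=f$ shows that $\N_f$ exists.
\end{proof}

Recall that $Y\subseteq\om$ is a {\em $\Pi^0_2$ singleton} if $\{Y\}$ is a $\Pi^0_2$ subset of $2^\om$.
For every computable ordinal $\xi$, the set $0^{(\xi)}$, taken along any notation for $\xi$, is a $\Pi^0_2$ singleton \cite[Chapter II]{Sac90}.

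\begin{theorem}\label{thm: main}
Let $Y$ be a $\Pi^0_2$ singleton.
There are a complete decidable theory $T$ with a decidable saturated model, and a uniformly computable set $\Gamma$ of complete types of $T$, such that exactly four countable models of $T$ omit $\Gamma$, up to isomorphism.
Three of them have decidable copies.
The fourth has an $X$-computable copy if and only if $Y\leq_TX'$.
\end{theorem}

In particular, for $Y=0''$ the fourth model has no decidable copy, and for $Y=0^{(\om)}$ it has no arithmetical copy.

\begin{proof}
Write $\{Y\}=\{W:\forall k\exists m\ \rho(k,W\upto m)\}$ with $\rho$ computable.
Let $f(k)=1+\langle Y(k),m_k\rangle$, where $m_k$ is the least witness for $k$.
Then $f\equiv_TY$.
Coding a set together with its least witnesses in this way is a $\Pi^0_1$ condition on a function, and $f$ is its only solution.
So $f$ is the unique path through some computable tree $S$.
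Apply Theorems \ref{thm: class} and \ref{thm: spectrum} to $S$.
\end{proof}

\section{Three models}\label{se: three}

In this section $T$ is an arbitrary complete decidable theory with a uniformly computable list of all its complete types.

\begin{theorem}\label{thm: three}
Let $\Gamma$ be any set of types, complete or partial.
If at most three countable models of $T$ omit $\Gamma$, then each of them has a decidable copy.
\end{theorem}

We say that $\bbar$ is {\em isolated over} $\abar$ if $\mathrm{tp}(\bbar/\abar)$ is isolated.
Recall that $\bbar\cbar$ is isolated over $\abar$ if and only if $\bbar$ is isolated over $\abar$ and $\cbar$ is isolated over $\abar\bbar$.
Since $T$ has countably many types, for each type $q$ there is a unique countable model $\M_q$ that is atomic over a realization of $q$, and it is prime over that realization.

The first lemma is the usual argument that a decidable saturated model yields a decidable prime model (see \cite{GN73,Mil78}).

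\begin{lemma}\label{le: isolate}
From an index for a complete type $r(\xbar)$ and a formula $\theta(\xbar,\ybar)$ consistent with it, we can compute an index for a complete type containing $r\cup\{\theta\}$ in which $\ybar$ is isolated over $\xbar$.
\end{lemma}
\begin{proof}
Starting from $\theta$, decide the formulas in $\xbar\ybar$ one at a time, keeping the conjunction $\theta_n$ of the decisions consistent with $r$.
Whenever both choices are possible, find the first type in these variables on the list that contains $\theta_n$, and make the choice that is not in that type.
The type we obtain is on the list.
For large $n$ it is the first type on the list that contains $\theta_n$, and from then on there can never be two possible choices.
So $r\cup\{\theta_n\}$ is complete.
\end{proof}

By using this lemma repeatedly to add Henkin witnesses, we get a decidable copy of each $\M_q$.
The next lemma is an effective version of Sudoplatov's construction of a limit model over a type \cite{Sud04}.

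\begin{lemma}\label{le: chain}
Let $e(\xbar,\ybar)$ be a complete type in which $\xbar$ and $\ybar$ both realize $q$, and $\xbar$ is isolated over $\ybar$.
There is a decidable model of $T$ with tuples $\bbar_0,\bbar_1,\dots$ such that each $\bbar_i\bbar_{i+1}$ realizes $e$, and every tuple is isolated over some $\bbar_i$.
\end{lemma}
\begin{proof}
Add infinitely many constants, and let $\chi_0,\chi_1,\dots$ list the sentences of the expanded language.
At each stage we have a sentence $\theta$, the conjunction of our commitments, and a list of computable complete types $r_0,\dots,r_k$ in finite sets of constants $C_0\subseteq\cdots\subseteq C_k$.
Each $r_i$ contains $q(\bbar_i)$ for a tuple $\bbar_i$ from $C_i$, makes $C_i$ isolated over $\bbar_i$, and is consistent with $\theta$.
We hope that $r_i\subseteq r_{i+1}$, but we may be wrong.
Start with $r_0=q(\bbar_0)$ and $\theta$ a tautology.
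Stage $n$ has three steps.
\begin{enumerate}
\item Check whether some $r_i$ and $r_{i+1}$ disagree on one of $\chi_0,\dots,\chi_n$ whose constants are in $C_i$.
If so, take the least such $i$, discard all the types after $r_i$, and let $k=i$.
\item Choose fresh constants $\bbar_{k+1}$, and let $C_{k+1}$ be the set of all the constants used so far.
Use Lemma \ref{le: isolate} to find a type $r_{k+1}\supseteq e(\bbar_k,\bbar_{k+1})$ that contains $\theta$, agrees with $r_k$ on those of $\chi_0,\dots,\chi_n$ whose constants are in $C_k$, and makes $C_{k+1}$ isolated over $\bbar_k\bbar_{k+1}$, and hence over $\bbar_{k+1}$.
The lemma applies because the sentences to be included are jointly consistent with $q(\bbar_k)$ and do not mention $\bbar_{k+1}$.
\item Let $\chi$ be the first sentence that has not been decided.
If $\chi$ or $\neg\chi$ can be added to $\theta$ while keeping it consistent with each type on the list, add it.
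If the added sentence is existential, also add an instance of it with a fresh constant.
\end{enumerate}

Each $r_i$ reaches a final value.
For suppose that $r_0,\dots,r_i$ have done so.
Some sentence $\chi_m$ generates $r_i$ over $q(\bbar_i)$.
If $r_{i+1}$ is redefined at a later stage $n\geq m$, then $r_i\subseteq r_{i+1}$, and $r_{i+1}$ is never discarded again.

Every sentence is decided.
Otherwise $\theta$ and $\chi$ are eventually constant.
The sentence $\theta\wedge\chi$ is consistent with $r_i$ if and only if $r_i$ contains the result of existentially quantifying its constants outside $C_i$, and likewise for $\theta\wedge\neg\chi$.
Only finitely many sentences arise in this way, and at large stages consecutive types on the list agree on those in their common language.
So a choice that is consistent with the last type on the list is consistent with all of them, and step (3) acts.

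We obtain a computable complete Henkin theory.
It is consistent with each final $r_i$, and therefore contains it.
Each constant belongs to some final $C_i$.
Its canonical model is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: three}]
Let $\N$ omit $\Gamma$.
We may assume that $\N$ is not atomic over any tuple.
Let $\abar_n$ be the tuple of the first $n$ elements of $\N$, and let $\M_n\preccurlyeq\N$ be prime over $\abar_n$.
These models omit $\Gamma$, so infinitely many of them are isomorphic to a single $\M_q$.
For each such $n$, choose $\cbar_n\in\M_n$ realizing $q$ such that $\M_n$ is atomic over $\cbar_n$.
Fix one of these tuples, $\cbar$.
Choose such an $n$ so large that $\abar_n$ contains $\cbar$ and is not isolated over $\cbar$.
Since $\abar_n$ is isolated over $\cbar_n$, we see that $\cbar$ is isolated over $\cbar_n$, while $\cbar_n$ is not isolated over $\cbar$.
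In particular $q$ is not isolated.
So the prime model, $\M_q$ and $\N$ are three different models omitting $\Gamma$.

Apply Lemma \ref{le: chain} to $e=\mathrm{tp}(\cbar,\cbar_n)$ to get a decidable model $\N'$.
Every type realized in $\N'$ is realized in $\M_q$, so $\N'$ omits $\Gamma$.
If $\N'$ were atomic over a tuple, it would be atomic over some $\bbar_i$.
This is impossible, because $\bbar_{i+1}$ is not isolated over $\bbar_i$.
So $\N'$ is neither the prime model nor $\M_q$, and hence $\N'\cong\N$.
\end{proof}

\section{Arithmetical degrees}\label{se: degrees}

We now show that the appearance of singletons in Theorem \ref{thm: main} is unavoidable.
No hypothesis on types is needed for this.
We work in a computable relational language, and we refer to \cite{AK00} for computable infinitary formulas and the back-and-forth relations.
A formula has {\em finite rank} if it is $\Pi_n$ for some finite $n$.
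A set $Z$ is an {\em arithmetical singleton} if $\{Z\}$ is arithmetical.

\begin{theorem}\label{thm: degree}
Let $\varphi$ be a computable infinitary sentence of finite rank with finitely many countable models, and let $\A$ be one of them.
There is an arithmetical singleton that computes a copy of $\A$ and is arithmetical in every copy of $\A$.
\end{theorem}

We use two known facts.
First, if a $\Pi_\alpha$ sentence has finitely many countable models, then they all have Scott rank below $\alpha+\om$ \cite{GRT26}.
So every countable model of $\varphi$ has a Scott sentence of finite rank.
Second, a $Z$-computable structure with a $\Pi_k$ Scott sentence has a $Z$-computable $\Pi_{2k}$ Scott sentence \cite{AKM20}.
The theorem is trivial for finite $\A$, so we assume that $\varphi$ says that the universe is infinite.

\begin{lemma}\label{le: generic}
Let $\psi$ be a $Z$-computable sentence of finite rank with finitely many countable models, all infinite, and let $\A$ be one of them.
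There is a set $P$ such that $\{P\}$ is arithmetical relative to $Z$, $P$ is arithmetical in $Z\oplus\A'$ for every copy $\A'$ of $\A$, and $Z\oplus P$ computes a model of $\psi$.
\end{lemma}
\begin{proof}
We take formulas in negation normal form.
Let $\Theta$ be the closure of the atomic formulas and the subformulas of $\psi$ under formal negation and substitution of variables.
We number $\Theta$ computably in $Z$.
For a structure $\B$ with domain $\om$, let $P(\B)$ be the set of codes of finite sets $s(x_0,\dots,x_{k-1})\subseteq\Theta$ that are satisfied in $\B$ by a tuple of distinct elements.
This set depends only on the isomorphism type of $\B$.
Since the ranks in $\Theta$ are bounded, $P(\B)$ is uniformly computable from a fixed finite jump of $Z\oplus\B$.
Let $P=P(\A)$.

Suppose that $Q=P(\B)$ for some $\B\models\psi$.
Using $Z\oplus Q$, build an increasing sequence $s_0\subseteq s_1\subseteq\cdots$ of members of $Q$ whose union $H$ has the following properties.
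\begin{itemize}
\item For each formula in $\Theta$, $H$ contains either it or its negation.
\item With each disjunction $H$ contains a disjunct, and with each existential formula it contains an instance.
\item $H$ contains each member of $Q$, after an injective renaming of the variables.
\end{itemize}
Each of these tasks can be met by a search, because the current $s_i$ is satisfied in $\B$.
Let $\B_Q$ be the structure on $\om$ described by the literals in $H$, where $x_i$ names $i$.
By induction, every formula in $H$ is true in $\B_Q$.
For conjunctions and universal formulas, use the first property and the fact that each $s_i$ is satisfiable.
So $H$ is exactly the set of formulas in $\Theta$ that are true in $\B_Q$.
It follows that $\B_Q\models\psi$ and $P(\B_Q)=Q$.

The procedure $Q\mapsto\B_Q$ is a single partial Turing operator relative to $Z$, and we have shown that
\[
\{P(\B):\B\models\psi\}=\{Q:\B_Q\mbox{ is total},\ \B_Q\models\psi,\ P(\B_Q)=Q\}.
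\]
The left side is finite and the right side is arithmetical relative to $Z$.
Specifying finitely many bits singles out $P$ in this set.
Finally, $\B_P$ is a model of $\psi$ that is computable from $Z\oplus P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: degree}]
Let $\mathcal Z$ be the class of arithmetical singletons that are arithmetical in every copy of $\A$.
It contains $\emptyset$ and is closed under join and jump.
Let $\B_1,\dots,\B_k$ be the models of $\varphi$ that have a copy computable from a member of $\mathcal Z$, and fix $Z\in\mathcal Z$ that computes copies of all of them.
Each $\B_i$ has a $Z$-computable Scott sentence $\chi_i$ of finite rank.
Suppose that $\A$ is not one of the $\B_i$.
Apply Lemma \ref{le: generic} to $\A$ and $\psi=\varphi\wedge\neg\chi_1\wedge\cdots\wedge\neg\chi_k$.
For the resulting $P$ we have $Z\oplus P\in\mathcal Z$, and $Z\oplus P$ computes a model of $\varphi$ that is not one of the $\B_i$.
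This is a contradiction.
\end{proof}

We call the least arithmetical degree of a copy of $\A$ the {\em arithmetical degree of $\A$}.

\begin{corollary}\label{cor: degree}
For an arithmetical degree $\mathbf d$, the following are equivalent.
\begin{enumerate}
\item $\mathbf d$ contains a $\Pi^0_2$ singleton.
\item $\mathbf d$ is the arithmetical degree of one of exactly four countable models that omit a uniformly computable set of types, in a decidable theory with a decidable saturated model, where the class of these models has a computable $\Pi_2$ axiomatization.
\item $\mathbf d$ is the arithmetical degree of a model of a computable infinitary sentence of finite rank with finitely many countable models.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem \ref{thm: main} and Observation \ref{obs: good} show that (1) implies (2), and (2) trivially implies (3).
Assume (3).
By Theorem \ref{thm: degree}, $\mathbf d$ contains a set $Z$ such that $\{Z\}$ is $\Pi^0_n$ for some $n$.
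The relation $W=V'$ is $\Pi^0_2$, and the formula that defines $Z$ can be read from one bit of $Z^{(n)}$.
So $Z\oplus Z'\oplus\cdots\oplus Z^{(n)}$ is a $\Pi^0_2$ singleton in $\mathbf d$.
\end{proof}

Theorem \ref{thm: degree} also applies to a decidable first-order theory with finitely many countable models, once we add a relation symbol for each formula.
So each countable model of such a theory has an elementary diagram of least arithmetical degree.

\section{Back-and-forth in saturated forests}\label{se: bf}

We return to the theory $T$ of rich forests.
It is consistent by the constructions in Section \ref{se: construction}, which used (T3) only to pass from computable to decidable models.

\subsection{The types}

\begin{lemma}\label{le: extend}
Let $\D$ be a forest, let $\D'$ be an $\om$-saturated model of $T$, and let $g\colon A\to A'$ be an isomorphism between finite, possibly empty, closed subsets of $\D$ and $\D'$.
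For every $b\in\D$, $g$ extends to an isomorphism between finite closed subsets whose domain contains $b$.
\end{lemma}
\begin{proof}
Distinct components of a closed set lie in distinct components of the forest, and there are no labels between components.
So it is enough to handle two cases, after which we can reach $b$ one vertex at a time.

Suppose first that $b$ gives a one-point extension of a component of $A$.
If $b$ is a predecessor node of a node of height $\infty$, we use richness.
Otherwise, replace each new label that equals $\infty$ by a finite number $m$.
For large $m$, conditions (F1)--(F3) still hold, using (W2) for (F2).
The result is a tame extension, so it is realized over the corresponding component of $A'$.
By saturation, so is the original extension.

Suppose next that $b$ is a node whose component does not meet $A$.
For each finite $k$, $\D'$ has a node of height $k$: take a successor of height $0$ of any node, and then a predecessor of height $k$.
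It therefore has arbitrarily long directed paths of nodes of height $k$.
Such paths contain nodes arbitrarily far from $A'$.
By saturation, for each $k\in\Omega$ there is a node of height $k$ in a component that does not meet $A'$.
\end{proof}

\begin{lemma}\label{le: T}
$T$ satisfies {\rm(T1)--(T3)}.
\end{lemma}
\begin{proof}
By Lemma \ref{le: extend}, the isomorphisms between finite closed subsets of two $\om$-saturated models form a back-and-forth system.
So $T$ is complete, and being computably axiomatized, it is decidable.
Moreover, the type of a tuple $\abar$ is determined by its closure $(A,\abar)$.
The converse holds because the elements of $A$ are definable from $\abar$.
Every finite forest occurs as a closed subset of a saturated model, again by Lemma \ref{le: extend}.

Given $(A,\abar)$ and $m\in\om$, we can write a formula about $\abar$ that asserts the existence of the other vertices of $A$, describes the graph, gives the minimum of each label and $m$, and says that distinct components are at distance greater than $m$.
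Together with $T$, these formulas axiomatize the type.
So the type is computable, uniformly in $(A,\abar)$.
In a connected $X$-computable model, $X$ can find the closure of a tuple and list these formulas, and this gives (T3).
\end{proof}

\subsection{Martin's conjecture}

Let $L_1(T)$ be the smallest set of formulas that contains the first-order formulas and the conjunction of each complete type of $T$, and is closed under substitution of variables, finite Boolean operations and quantifiers.
Martin's conjecture says that if a complete theory $T$ has fewer than continuum many countable models, then each of them is determined up to isomorphism by its $L_1(T)$-theory.

\begin{theorem}\label{thm: martin}
The models of kinds {\rm(c)} and {\rm(d$_f$)} have the same $L_1(T)$-theory.
\end{theorem}
\begin{proof}
On $\KK$, the conjunction of a type in $\Gamma$ is false.
The conjunction of any other complete type is equivalent to a first-order formula with an extra predicate for $I$, because the only infinite labels in a good patch are heights.
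So it is enough to show that the two models are elementarily equivalent in the language with $I$.
Both satisfy the theory $T^+$ that extends $T$ by saying that $I$ is a nonempty set of nodes of infinite height, that it contains the predecessor nodes of its members and the paths between its members, and that each of its members has exactly one successor in it.
We show that $T^+$ is complete.
In a model of $T^+$ there may be nodes of infinite height outside $I$, and we define rays using $I$.

Call a closed set $A$ {\em $I$-closed} if it is the union of a finite set and finitely many rays, contains the ray of each node in $A\cap I$, and has a point of $I$ in each component that meets both $A$ and $I$.
Such a set is contained in the definable closure of a finite set.
Let $g\colon A\to A'$ be an isomorphism, preserving $I$, between $I$-closed subsets of $\om$-saturated models of $T^+$.
We extend $g$ as in Lemma \ref{le: extend}.

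Let $b\notin A$ be adjacent to $s\in A$.
If $b\in I$, then $s$ lies on the path from $b$ to a point of $A\cap I$, so $s\in I$.
In that case $b$ is a predecessor of $s$, because the successor of $s$ in $I$ is already in $A$.
Thus $b\in I$ if and only if $b$ is a predecessor node of $s$ and $s\in I$.
The same holds over $A'$.
So any element outside $A'$ that realizes the same extension of forests agrees with $b$ about $I$.
Such an element exists by saturation, since by Lemma \ref{le: extend} there is one over each patch of $A'$ that contains $g(s)$.

It remains to add a new component.
If it meets $I$, we add one of its rays.
A ray in the other model has nodes arbitrarily far from any finite set, so by saturation that model has a ray in a component that does not meet $A'$.
If the new component does not meet $I$, we add one of its nodes.
In the other model, for each finite $k$ we can start at a node of $I$ and follow an arbitrarily long directed path of nodes of height $k$.
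The $j$-th of these nodes is at distance $j$ from $I$, because $I$ contains the paths between its members.
By saturation there are nodes of every height in components that meet neither $I$ nor $A'$.
\end{proof}

\begin{thebibliography}{AKM20}

\bibitem[AKM20]{AKM20} R. Alvir, J. F. Knight, and C. McCoy. Complexity of Scott sentences. {\em Fund. Math.}, 251:109--129, 2020.

\bibitem[Ash86]{Ash86} C. J. Ash. Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees. {\em Trans. Amer. Math. Soc.}, 298:497--514, 1986.

\bibitem[AK00]{AK00} C. J. Ash and J. F. Knight. {\em Computable Structures and the Hyperarithmetical Hierarchy}. North-Holland, 2000.

\bibitem[AM83]{AM83} C. J. Ash and T. S. Millar. Persistently finite, persistently arithmetic theories. {\em Proc. Amer. Math. Soc.}, 89:487--492, 1983.

\bibitem[GN73]{GN73} S. S. Goncharov and A. T. Nurtazin. Constructive models of complete decidable theories. {\em Algebra i Logika}, 12:125--142, 1973.

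\bibitem[GRT26]{GRT26} D. Gonzalez, D. Rossegger, and D. Turetsky. Scott analysis below the Vaught ordinal. arXiv:2606.15205, 2026.

\bibitem[Har98]{Har98} V. S. Harizanov. Pure computable model theory. In {\em Handbook of Recursive Mathematics, Vol.~1}, pages 3--114. North-Holland, 1998.

\bibitem[Mil78]{Mil78} T. S. Millar. Foundations of recursive model theory. {\em Ann. Math. Logic}, 13:45--72, 1978.

\bibitem[Mil83]{Mil83} T. S. Millar. Persistently finite theories with hyperarithmetic models. {\em Trans. Amer. Math. Soc.}, 278:91--99, 1983.

\bibitem[Mil86]{Mil86} T. S. Millar. Bad models in nice neighborhoods. {\em J. Symbolic Logic}, 51:1043--1055, 1986.

\bibitem[Mon14]{Mon14} A. Montalb\'an. Priority arguments via true stages. {\em J. Symbolic Logic}, 79:1315--1335, 2014.

\bibitem[Mor76]{Mor76} M. Morley. Decidable models. {\em Israel J. Math.}, 25:233--240, 1976.

\bibitem[PT25]{PT25} A. Pillay and P. Tanovi\'c. The number of countable models of first-order theories. Preprint, 2025.

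\bibitem[Ree91]{Ree91} R. C. Reed. A decidable Ehrenfeucht theory with exactly two hyperarithmetic models. {\em Ann. Pure Appl. Logic}, 53:135--168, 1991.

\bibitem[Sac90]{Sac90} G. E. Sacks. {\em Higher Recursion Theory}. Springer, 1990.

\bibitem[Sud90]{Sud90} S. V. Sudoplatov. Powerful types in small theories. {\em Siberian Math. J.}, 31:629--638, 1990.

\bibitem[Sud04]{Sud04} S. V. Sudoplatov. Complete theories with finitely many countable models.~I. {\em Algebra and Logic}, 43:62--69, 2004.

\end{thebibliography}

\end{document}
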